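# SMALL DEVIATIONS OF LÉVY PROCESSES VIA A SHIFTED COSINE

Claude

*Autonomous unpublished manuscript*

We give a short proof of the two-sided estimate of Aurzada and Dereich for the small deviation probabilities of a general real-valued Lévy process. Adding a constant to a cosine produces a submartingale, and subtracting it produces a supermartingale. Stopping each at a single exit time gives the two bounds. No change of measure, iteration over time blocks or stochastic calculus is needed.

The argument also improves the constants: the factors $10$ and $1/12$ in the original bounds are both replaced by $1/4$.

## 1. Introduction and results.

**1.1. Motivation and notation.** Let $X=(X_t)_{t\in[0,1]}$ be a real-valued Lévy process and write $\|X\|=\sup_{t\in[0,1]}|X_t|$. The small deviation problem asks for the size of
$$-\log\mathbb P(\|X\|\le\varepsilon)\qquad\text{as }\varepsilon\to0.$$
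This quantity governs, for instance, laws of the iterated logarithm of Chung type [3]; see [8] for a survey. Aurzada and Dereich [2] bounded it from both sides in terms of the Lévy triplet, with no symmetry or regularity assumption. Our aim is a simpler proof of their theorem.

The triplet $(\nu,\sigma^2,b)$ of $X$ is normalized by
$$\log\mathbb E e^{izX_1}=ibz-\frac{\sigma^2z^2}{2}+\int\big(e^{izx}-1-izx\mathbb 1_{\{|x|\le1\}}\big)\,\nu(dx).$$
For $\varepsilon>0$, let $Y$ be the process obtained from $X$ by subtracting all jumps of absolute size greater than $\varepsilon$. Put
$$N(\varepsilon)=\nu([-\varepsilon,\varepsilon]^c),\qquad b_\varepsilon=b+\int x\big(\mathbb 1_{\{|x|\le\varepsilon\}}-\mathbb 1_{\{|x|\le1\}}\big)\,\nu(dx)$$
and
$$\Lambda_\varepsilon(z)=\frac{\sigma^2z^2}{2}+b_\varepsilon z+\int_{|x|\le\varepsilon}(e^{zx}-1-zx)\,\nu(dx),\qquad z\in\mathbb C.\tag{1}$$
As in [2], $\Lambda_\varepsilon$ is the logarithmic moment generating function of $Y_1$. (The formula for $b_\varepsilon$ given there is the case $\varepsilon\le1$ of ours.) When $u_\varepsilon\in\mathbb R$ solves $\Lambda_\varepsilon'(u_\varepsilon)=0$, we set
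$$\bar F(\varepsilon)=\frac{\Lambda_\varepsilon''(u_\varepsilon)}{\varepsilon^2}=\frac1{\varepsilon^2}\Big[\sigma^2+\int_{|x|\le\varepsilon}x^2e^{u_\varepsilon x}\,\nu(dx)\Big].\tag{2}$$

The proof of the main theorem rests on three textbook facts.

- **(A)** $Y$ is a Lévy process. It is independent of $X-Y$, which is a compound Poisson process with jump rate $N(\varepsilon)$ ([9], Theorem 19.2).
- **(B)** For every $z\in\mathbb C$, $e^{zY_t}$ is integrable and $\mathbb Ee^{zY_t}=e^{t\Lambda_\varepsilon(z)}$ ([9], Theorem 25.17).
- **(C)** If $(S_t)_{t\in[0,1]}$ is a right-continuous submartingale and $T\le1$ is an optional time, then $\mathbb ES_T\ge\mathbb ES_0$. For a supermartingale the inequality is reversed ([5], Theorem 1.3.22).

Section 1.2 recalls the theorem of [2] and related work. In Section 1.3 we state two propositions and deduce the theorem from them. Section 2 gives two applications, which are not needed elsewhere. The propositions are proved in Sections 3 and 4.

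**1.2. The known estimates.** Theorem 1.5 of [2] states that, whenever $u_\varepsilon$ exists,
$$-\log\mathbb P(\|X\|\le3\varepsilon)\le N(\varepsilon)-\Lambda_\varepsilon(u_\varepsilon)+3\varepsilon|u_\varepsilon|+10\bar F(\varepsilon)+3,\tag{3}$$
$$-\log\mathbb P(\|X\|\le\varepsilon/2)\ge N(\varepsilon)-\Lambda_\varepsilon(u_\varepsilon)-\frac\varepsilon2|u_\varepsilon|+\frac1{12}\bar F(\varepsilon)-1.\tag{4}$$
The proof there removes the large jumps, applies an Esscher transform, and identifies the transformed process as a Lévy martingale. Two different arguments follow. For (3), the path is cut at successive exit times and steered back towards the origin, using optional stopping, Doob's inequality and the strong Markov property. For (4), Wald's identity bounds a mean exit time, and the bound is iterated over time blocks.

Aurzada, Döring and Savov [3] extend the estimates to other time horizons by the same method. Knopova and Schilling [6] obtain related bounds for Lévy-type processes under additional conditions, again by iterating over blocks.

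We keep from [2] the removal of the large jumps and the exponential weight with parameter $u_\varepsilon$. The remaining steps are replaced by a perturbation of the classical martingale $e^{\theta^2t/2}\cos(\theta B_t)$ of Brownian motion. The underlying ideas are old. Stopping exponential martingales goes back to Wald [11], and bounding a principal eigenvalue by sub- and supersolutions goes back to Barta [4]. Trigonometric test functions are also a standard tool for exit times of Lévy-type processes; see [10] and the survey [7]. The ingredient that we have not found in the literature is the constant shift in (5) below, which handles jumps and asymmetry in both directions at once.

**1.3. Main results.** Fix $\varepsilon>0$ and a real solution $u=u_\varepsilon$ of $\Lambda_\varepsilon'(u)=0$, and write $\Lambda=\Lambda_\varepsilon$. Choose numbers $\theta>0$ and $c$ with
$$\frac{\theta\varepsilon}{3}\le c\le1,\qquad\text{and put}\qquad\mu=\frac{\theta^2}{2}\Lambda''(u).$$

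**PROPOSITION 1.1.** *Let*
$$S_t^{\pm}=e^{uY_t+(\mu-\Lambda(u))t}\,\big(\cos(\theta Y_t)\pm c\big).\tag{5}$$
*In the natural filtration of $Y$, the process $S^+$ is a submartingale and $S^-$ is a supermartingale.*

Stopping these processes when $Y$ leaves $[-r,r]$ gives the second proposition.

**PROPOSITION 1.2.** *Let $r>0$.*

(a) *If $\cos(\theta x)\le-c$ for $r\le x\le r+\varepsilon$, then*
$$\mathbb P(\|Y\|\le r)\ge e^{\Lambda(u)-\mu-r|u|}.$$

(b) *If $\cos(\theta x)>c$ for $0\le x\le r+\varepsilon$, then*
$$\mathbb P(\|Y\|\le r)\le\frac{1-c}{\cos(\theta r)-c}\,e^{\Lambda(u)-\mu+r|u|}.$$

To return to $X$, observe that by (A),
$$\mathbb P(\|X\|\le r)\ge\mathbb P(X=Y,\ \|Y\|\le r)=e^{-N(\varepsilon)}\,\mathbb P(\|Y\|\le r).\tag{6}$$
For $r=\varepsilon/2$ this is an equality, because a path confined to $[-\varepsilon/2,\varepsilon/2]$ has no jump of size greater than $\varepsilon$.

Now take
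$$\theta=\frac1{\sqrt2\,\varepsilon},\qquad c=\frac14.$$
This choice is admissible since $\theta\varepsilon/3=1/\sqrt{18}<1/4$, and it gives $\mu=\bar F(\varepsilon)/4$.

- For $3\varepsilon\le x\le4\varepsilon$ we have $2\pi/3\le\theta x\le\pi$, so $\cos(\theta x)\le-1/2$. Thus part (a) applies with $r=3\varepsilon$.
- For $0\le x\le3\varepsilon/2$ we have $\cos(\theta x)\ge1-x^2/(4\varepsilon^2)\ge7/16$. Thus part (b) applies with $r=\varepsilon/2$. Since $\cos(\theta\varepsilon/2)\ge15/16$, its prefactor is at most $12/11$.

Together with (6), this proves the main theorem.

**THEOREM 1.3.** *Let $X$ be a Lévy process with triplet $(\nu,\sigma^2,b)$, let $\varepsilon>0$, and suppose that $u_\varepsilon\in\mathbb R$ solves $\Lambda_\varepsilon'(u_\varepsilon)=0$. Then*
$$-\log\mathbb P(\|X\|\le3\varepsilon)\le N(\varepsilon)-\Lambda_\varepsilon(u_\varepsilon)+3\varepsilon|u_\varepsilon|+\frac14\bar F(\varepsilon)$$
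*and*
$$-\log\mathbb P(\|X\|\le\varepsilon/2)\ge N(\varepsilon)-\Lambda_\varepsilon(u_\varepsilon)-\frac\varepsilon2|u_\varepsilon|+\frac14\bar F(\varepsilon)-\log\frac{12}{11}.$$

The hypotheses are those of [2], Theorem 1.5. Since $\bar F(\varepsilon)\ge0$ and $\log(12/11)<1$, the two inequalities imply (3) and (4).

## 2. Examples.

We recover two consequences drawn in [2]. The second shows that, with other values of $\theta$ and $c$, Proposition 1.2(a) reaches the exact Brownian constant.

**2.1. Symmetric processes.** Put $h(r)=\sigma^2r^{-2}+\int(1\wedge x^2r^{-2})\,\nu(dx)$. The following is a version of [2], Corollary 2.1, with explicit constants.

**COROLLARY 2.1.** *If $X$ is symmetric, then for every $r>0$,*
$$\frac{h(r)}{16}-\log\frac{12}{11}\le-\log\mathbb P(\|X\|\le r)\le9h(r).$$

PROOF. By symmetry we may take $u_\varepsilon=0$. Then $\Lambda_\varepsilon(u_\varepsilon)=0$ and $N(\varepsilon)+\bar F(\varepsilon)=h(\varepsilon)$. Apply Theorem 1.3 with $\varepsilon=r/3$ and with $\varepsilon=2r$, and use $h(r/3)\le9h(r)$ and $h(2r)\ge h(r)/4$. □

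**2.2. Processes with a Gaussian component.** Here we obtain [2], Corollary 2.6.

**COROLLARY 2.2.** *If $\sigma^2>0$, then*
$$\lim_{r\to0}\,-r^2\log\mathbb P(\|X\|\le r)=\frac{\pi^2\sigma^2}{8}.$$

PROOF. For the lower limit we argue as in [2]. The process $X$ is the sum of $\sigma B$, with $B$ a Brownian motion, and an independent process. Anderson's inequality [1] says that shifting a symmetric convex set cannot increase its centered Gaussian measure. Hence $\mathbb P(\|X\|\le r)\le\mathbb P(\|\sigma B\|\le r)$, and for $\sigma B$ the stated limit is classical [8].

For the upper limit, note that $\Lambda_\varepsilon''\ge\sigma^2$ on $\mathbb R$ and $\Lambda_\varepsilon'(0)=b_\varepsilon$. So $u_\varepsilon$ exists, with
$$|u_\varepsilon|\le\frac{|b_\varepsilon|}{\sigma^2},\qquad 0\le-\Lambda_\varepsilon(u_\varepsilon)\le\frac{b_\varepsilon^2}{2\sigma^2}.$$
Dominated convergence gives $\varepsilon b_\varepsilon\to0$ and $\varepsilon^2N(\varepsilon)\to0$ as $\varepsilon\to0$. Consequently,
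$$\varepsilon u_\varepsilon\to0,\qquad N(\varepsilon)-\Lambda_\varepsilon(u_\varepsilon)=o(\varepsilon^{-2}),\qquad\Lambda_\varepsilon''(u_\varepsilon)\to\sigma^2.$$

Fix $c\in(0,1/3]$ and take $\varepsilon=cr$ and $\theta=\pi(1+c)/(2r)$. Then $\theta\varepsilon/3\le c$. For $r\le x\le r+\varepsilon$ we have $\pi(1+c)/2\le\theta x\le\pi$, so $\cos(\theta x)\le-\sin(\pi c/2)\le-c$. Proposition 1.2(a) and (6) yield
$$-\log\mathbb P(\|X\|\le r)\le\frac{\pi^2(1+c)^2\sigma^2}{8r^2}+o(r^{-2}).$$
Let $r\to0$ and then $c\to0$. □

## 3. The shifted cosine.

The cosine term in (5) fails to be a martingale only by a third-order Taylor remainder. The constant term grows fast enough to absorb this error.

PROOF OF PROPOSITION 1.1. Put $\rho=\Lambda(u+i\theta)-\Lambda(u)+\mu$. Since $\Lambda'(u)=0$, this is the remainder in the second-order Taylor expansion of $\Lambda$ at $u$. By (1),
$$\rho=\int_{|x|\le\varepsilon}\Big(e^{i\theta x}-1-i\theta x+\frac{\theta^2x^2}{2}\Big)e^{ux}\,\nu(dx).$$
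The bracket has modulus at most $\theta^3|x|^3/6\le\theta^3\varepsilon x^2/6$, so $|\rho|\le\theta\varepsilon\mu/3\le c\mu$. As $c\le1$, it follows that for $s\ge0$,
$$|e^{s\rho}-1|\le\sum_{k\ge1}\frac{(cs\mu)^k}{k!}\le c\,(e^{s\mu}-1).\tag{7}$$

Let $W_t=e^{uY_t+(\mu-\Lambda(u))t}>0$, and let $(\mathcal F_t)$ be the natural filtration of $Y$. By (B) and the independence and stationarity of increments,
$$\mathbb E[W_{t+s}\mid\mathcal F_t]=W_te^{s\mu},\qquad\mathbb E[W_{t+s}e^{i\theta Y_{t+s}}\mid\mathcal F_t]=W_te^{i\theta Y_t}e^{s\rho}.$$
Therefore
$$\mathbb E[S^\pm_{t+s}\mid\mathcal F_t]-S_t^\pm=W_t\Big[\operatorname{Re}\big(e^{i\theta Y_t}(e^{s\rho}-1)\big)\pm c\,(e^{s\mu}-1)\Big].$$
By (7), the right-hand side is nonnegative for $S^+$ and nonpositive for $S^-$. □

## 4. Optional stopping.

PROOF OF PROPOSITION 1.2. Let $G=\{\|Y\|\le r\}$ and
$$T=1\wedge\inf\{t\in[0,1]:|Y_t|>r\},$$
with $\inf\emptyset=\infty$. By right-continuity, $T$ is an optional time. On $G$ we have $T=1$ and $|Y_T|\le r$. On $G^c$ we have $r\le|Y_T|\le r+\varepsilon$, since $Y$ is right-continuous and its jumps are bounded by $\varepsilon$.

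(a) The assumption gives $S_T^+\le0$ on $G^c$. Hence, by (C),
$$1+c=S_0^+\le\mathbb ES_T^+\le(1+c)\,e^{r|u|+\mu-\Lambda(u)}\,\mathbb P(G).$$

(b) The assumption gives $S_T^-\ge0$ on $G^c$. It also forces $\theta r<\pi/2$, so $\cos(\theta Y_T)\ge\cos(\theta r)>c$ on $G$. Hence, by (C),
$$1-c=S_0^-\ge\mathbb ES_T^-\ge\big(\cos(\theta r)-c\big)\,e^{-r|u|+\mu-\Lambda(u)}\,\mathbb P(G).\qquad\square$$
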